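\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Shimura factors of hyperelliptic and superelliptic Jacobians}
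\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Coleman--Oort theorem for isogeny factors of Jacobians of the curves $y^N=F(x)$. Suppose that, in a family of such curves, one factor moves in a Shimura variety of dimension $k$. Nothing is assumed about the complementary factor. If $N$ is odd, the rank of the Higgs field of that factor is bounded in terms of $k$ and $N$, whatever the genus $g$. If $N$ is even, it is $O(g^{3/4})$. The proof is local on the base. It counts degrees of jets of abelian integrals to find a foliation which carries most of the branch points, and then a map to a fixed curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how large a part of a superelliptic Jacobian can move in a Shimura variety of given dimension. The main result reads as follows.

\begin{theorem}[Coleman--Oort for factors]\label{thm-main}
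Let $(C_t)$ be a family of $N$-superelliptic curves of genus $g$ over a disc, and let $(A_t)$ be an isogeny factor of $(\Jac C_t)$. Assume that the moduli points of the $A_t$ lie on a totally geodesic subvariety of dimension $k$, for instance a Shimura subvariety. Then the Higgs rank of $(A_t)$ is at most
$$
\left\{\begin{aligned}
&10^6\,(k+1)^5\,N^4, &\quad&\text{if $N$ is odd};\\
&10^6\,(k+1)^5\,\big(N^4+g^{3/4}\big), &&\text{if $N$ is even}.
\end{aligned}\right.
$$
\end{theorem}

\begin{definition}
A \emph{family of $N$-superelliptic curves} over a disc $\Delta$ consists of the smooth projective models of $y^N=F_t(x)$, where $F_t$ is separable of fixed degree and has holomorphic coefficients. An \emph{isogeny factor} is a family of polarized abelian varieties which is a quotient of the family of Jacobians. Its \emph{Higgs rank} is the rank, at a general $t$, of the derivative of the period map
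$$\theta:\ H^{1,0}(A_t)\longrightarrow H^{0,1}(A_t).$$
\end{definition}

We first recall what is known about whole Jacobians. We then describe what changes for a factor, and outline the proof.

\subsection{The Coleman--Oort conjecture}
Coleman \cite{coleman} conjectured that only finitely many curves of a given large genus have a CM Jacobian. By the Andr\'e--Oort theorem \cite{tsimerman}, it is equivalent to say that no Shimura subvariety of positive dimension lies generically in the Torelli locus; see the survey \cite{moonen-oort}. There are counterexamples up to genus $7$.

For $g\geq 8$ the hyperelliptic and superelliptic loci were treated by Lu--Zuo \cite{lu-zuo} and Chen--Lu--Zuo \cite{clz}; see also Moonen \cite{moonen}. A recent preprint of J.~Chen \cite{chen} proves the conjecture for all curves of genus $g\geq 1000$.

In these works the whole Jacobian is parametrized by a Shimura curve. By Torelli's theorem the base of the family of curves is then at most a double cover of that Shimura curve. This is what makes the Arakelov equality of Viehweg--Zuo \cite{vz} available on the fibred surface.

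\subsection{Variant for isogeny factors}
If only a factor is parametrized by a Shimura curve, the base may cover that curve with arbitrary ramification. If $k\geq 2$, its image need not even be totally geodesic. In both cases the Arakelov equality is lost. Theorem~\ref{thm-main} shows that a restriction survives nevertheless. It bounds the Higgs rank and not the dimension, as it must: the curves $y^N=F(x^2+t)$ have a constant factor of dimension about $g/2$.

For the classical Shimura families which are not defined by endomorphisms, the Higgs rank does control the dimension.

\begin{corollary}\label{cor-main}
Let $N$ be odd, and let $(A_t)$ be a non-isotrivial isogeny factor of a family of $N$-superelliptic Jacobians of any genus.
\begin{enumerate}
\item[(i)] If $(A_t)$ is pulled back from a Shimura curve with strictly maximal Higgs field, for example one of Mumford type, then $\dim A_t\leq 32\cdot 10^6N^4$.
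\item[(ii)] If $(A_t)$ is pulled back from a Kuga--Satake family, that is, one given by a sum of spin or half-spin representations of $\mathrm{GSpin}(2,k)$ with $k\geq 3$, then $k=O(\log N)$.
\end{enumerate}
\end{corollary}

Families of Mumford type do occur as Jacobians in genus $4$ \cite{bhps}. Factors of superelliptic Jacobians were also studied by Occhipinti--Ulmer \cite{ou}. They fix the polynomial and let $N$ grow, whereas we fix $N$ and allow all polynomials.

Theorem~\ref{thm-main} falls short of the full problem in three ways. It does not lower the threshold $1000$ of \cite{chen} towards the expected value $8$. It says nothing about factors of arbitrary Jacobians. For even $N$ it gives only a power saving over the trivial bound $g$.

\subsection{Strategy of the proof}
Let $C\to\PP^1$ be a cyclic cover with group $G$, and let $\chi\neq 1$ be a character of $G$. Put
\begin{equation}\label{eq-numbers}
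p=\dim H^{1,0}(C)_\chi,\quad q=\dim H^{0,1}(C)_\chi,\quad s=p+q+2,\quad \kappa=q-p.
\end{equation}
Then $s$ is the number of points of $\PP^1$ at which $\chi$ is ramified. We deduce Theorem~\ref{thm-main} from the following statement about periods, valid for all cyclic covers.

\begin{theorem}\label{thm-periods}
Let $(C_t)$ be a holomorphic family of cyclic covers of $\PP^1$ of fixed topological type over $\Delta$, and let $\chi\neq1$ satisfy $\kappa\geq 0$. Let $R$ be a space of holomorphic functions on $\Delta$ of finite dimension $n\geq1$. Let $W$ be a $\C$-vector space of holomorphic families $\omega=(\omega_t)$, $\omega_t\in H^{1,0}(C_t)_\chi$, all of whose periods belong to $R$. Then $W$ has a subspace $W_0$ of codimension at most
$$2\cdot 10^4\,n^5\,\min\big\{(s/\kappa)^3,\ s^{3/4}\big\}$$
which comes from a fixed curve. This means that either $W_0=0$, or over a smaller disc there are a curve $C'$ and a holomorphic family of non-constant maps $f_t:C_t\to C'$ with $\omega_t\in f_t^*H^{1,0}(C')$ for all $\omega\in W_0$.
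\end{theorem}

For $R=\C$ the theorem concerns the flat part of the Hodge bundle. Results of this kind, with $W_0=W$, are due to Xiao \cite{xiao} for hyperelliptic curves and to Chen--Lu--Zuo \cite[\S4]{clz} for superelliptic curves. There a wedge product of closed $1$-forms vanishes on a ruled surface, and the Castelnuovo--de Franchis lemma applies. For general $R$ no closed holomorphic $1$-forms are at hand. We proceed in three steps.

\begin{enumerate}
\item[(i).] An operator of order $n$ in $t$ kills all the periods. Hence the derivatives of the abelian integrals are single-valued, with $n$ exceptions. Filtering by the order of differentiation gives vector bundles $\cG_j$ on $\PP^1$, and the partial sums of their degrees are non-negative.

\item[(ii).] A branch point can raise $\deg\cG_j$ only if its velocity is an eigenvalue of a pencil of maps $\cG_{j+1}\to\cG_j$. If $W$ is large, this forces more than half of the branch points to move along a single vector field of small degree.

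\item[(iii).] Repeated differentiation along this vector field produces bundles of negative degree, so it soon stops producing anything new. The vector field then has first integrals, and they generate the function field of $C'$.
\end{enumerate}

\begin{remark}
Applying a Picard--Fuchs operator to an abelian integral is the idea of Manin \cite{manin}. Its use together with jets goes back to Buium \cite{buium}. The degree count in (i) is a two-variable form of the Pl\"ucker--Wronskian argument.
\end{remark}

In Section~\ref{sec-reduction} we reduce Theorem~\ref{thm-main} and Corollary~\ref{cor-main} to Theorem~\ref{thm-periods}. Section~\ref{sec-exclusion} proves Theorem~\ref{thm-periods} from three propositions, which are established in Section~\ref{sec-foliation}.

\subsection*{Notations}
\begin{enumerate}
\item For vectors $r,u$ we write $r\cdot u=\sum r_iu_i$. Derivations act on vectors componentwise. We read $s/0$ as $+\infty$.
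\item Let $E$ be a field with a set of derivations. A subspace of $E^m$ which is stable under them has a basis with constant entries, as one sees by differentiating its reduced row echelon basis. We call this \emph{descent to the constants}.
\end{enumerate}

\section{Totally geodesic subvarieties and reduction to periods}\label{sec-reduction}

\subsection{Periods on a totally geodesic subvariety}

\begin{lemma}\label{lem-linear}
Let $(A_t)_{t\in\Delta}$ have its moduli points on a totally geodesic subvariety of dimension $k$. Then $H^{1,0}(A_t)$ has a holomorphic frame all of whose periods lie in a space of functions of dimension at most $k+1$.
\end{lemma}

\begin{proof}
Identify all $H^1(A_t,\C)$ with $H^1(A_0,\C)$. Then $H^{1,0}(A_t)$ is the graph of a map $Z(t):H^{1,0}(A_0)\to H^{0,1}(A_0)$, and $Z$ is the period map in the bounded realization of the Siegel space. It takes values in a complete totally geodesic complex submanifold $X$ of dimension $k$ through $0$.

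The rotations $Z\mapsto e^{i\varphi}Z$ are isometries preserving $T_0X$, so they preserve $X$. The complex line through a point of $X$ near $0$ therefore meets $X$ in a circle, hence in a disc. So $X$ lies in the linear space $T_0X$. If $(e_i)$ is a basis of $H^{1,0}(A_0)$, the frame $e_i+Z(t)e_i$ has the required property.
\end{proof}

\subsection{Reduction to Theorem \ref{thm-periods}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\mathbb V$ be the sum of the $G$-translates of $H^1(A_t)\subset H^1(C_t)$. It is a $G$-stable subvariation of Hodge structures. Write $E=\bigoplus_{\chi\neq1}E_\chi$ for its Hodge bundle and $r_\chi$ for the generic rank of $\theta|_{E_\chi}$. The Higgs rank of $(A_t)$ is at most $\sum r_\chi$. The polarization turns $\theta$ into a $G$-invariant symmetric form on $E$, so $r_\chi=r_{\bar\chi}$. It is thus enough to bound $r_\chi$ when $\kappa\geq0$.

Let $W$ be the $\C$-span of the $\chi$-components of the frame in Lemma~\ref{lem-linear}. It generates $E_\chi$, and Theorem~\ref{thm-periods} applies to it with $n\leq k+1$. The Higgs field kills $W_0$, because $f_t^*H^1(C')$ is a constant Hodge structure. Hence
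\begin{equation}\label{eq-rchi}
r_\chi\leq 2\cdot10^4(k+1)^5\min\big\{(s/\kappa)^3,\ s^{3/4}\big\}.
\end{equation}

Let $a=\deg F_t$, and let $\chi_i$ be the character by which $G$ acts on $y^i$, $0<i<N$. The $\chi_i$-part of the direct image of $\cO_{C_t}$ is generated by $y^i$ over the affine line, and has degree $-\lceil ia/N\rceil$. So for $\chi_i$ we have
$$s\leq a+1,\qquad \kappa=\lceil ia/N\rceil-\lceil (N-i)a/N\rceil .$$
Let $i>N/2$. If $a\geq 2N$, then $\kappa\geq a/N-1\geq a/(2N)$, and so $s/\kappa\leq 3N$. If $a<2N$, then $r_{\chi_i}\leq s\leq 2N$. In both cases $r_{\chi_i}\leq 54\cdot10^4(k+1)^5N^3$. Summing over the characters settles the case of odd $N$.

For even $N$ there is also the character $\chi_{N/2}$. It has $\kappa=0$ and $s\leq 2g+2\leq 4g$, so by \eqref{eq-rchi} it contributes at most $6\cdot 10^4(k+1)^5g^{3/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
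In case (i), $k=1$ and the Higgs rank equals $\dim A_t$. In case (ii), a non-zero tangent vector $v\in\C^k$ acts on $H^{1,0}$ by Clifford multiplication on spin or half-spin modules of $\C^k$. Such a module has dimension at least $2^{k/2-1}$, and the rank of $v$ on it is at least half of its dimension. Thus $2^{k/2-2}\leq 10^6(k+1)^5N^4$.
\end{proof}

\section{Exclusion of large spaces of differentials with periods in $R$}\label{sec-exclusion}

We keep the assumptions of Theorem~\ref{thm-periods}. In \S\ref{sec-bundles} we attach a sequence of vector bundles to $W$ and state the three propositions. We then prove the two bounds of the theorem in \S\ref{sec-unbalanced} and \S\ref{sec-general}.

\subsection{The bundles associated to $W$}\label{sec-bundles}
Let $K$ be an algebraic closure of the field of meromorphic germs at a point of $\Delta$. The derivation $c\mapsto c'=dc/dt$ extends to $K$, with field of constants $\C$. Finitely many elements of $K$ can always be regarded as holomorphic functions on a small disc in $\Delta$. So we may treat the family as a single cover $\pi:C\to\PP^1_K$.

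Choose the coordinate $x$ so that $\infty$ is not a branch point. Let $\Phi=K(C)$, and let $\Phi_\chi$ be its $\chi$-part, a line over $K(x)$. On $\Phi$ we have two commuting derivations: the $K$-linear derivation $\dd_x$, and the extension $\dd$ of $d/dt$ with $\dd x=0$. Both preserve every local ring of $\cO=\cO_{\PP^1_K}$.

Let $\Sigma\subset K$ be the set of the $s$ points at which $\chi$ is ramified. The line bundle $\cL=(\pi_*\cO_C)_\chi\subset\Phi_\chi$ has degree $-\ell$, where
$$\ell=q+1=(s+\kappa)/2\geq s/2.$$
The holomorphic $\chi$-forms are the $u\,dx$ with $u\in H^0(\cL(\Sigma-2\infty))$. Outside $\Sigma$, both $\dd$ and $\dd_x$ preserve $\cL$. For $c\in\Sigma$ we expand in Puiseux series at a chosen point of $C$ above $c$. Then
$$\widehat\cL_c=(x-c)^{\varepsilon}K[[x-c]]\qquad\text{with } 0<\varepsilon<1 .$$
The derivation $\delta_c=\dd+c'\dd_x$ kills $x-c$, and so preserves $\widehat\cL_c$.

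The space $W$ embeds in $H^1(C_t,\C)\otimes R$, so it has finite dimension $m$. We may assume that $m\geq1$. Let $u_1dx,\dots,u_mdx$ be a basis, and put $u=(u_1,\dots,u_m)$.

Let $D=D(\dd)\in K[\dd]$ be the monic operator of order $n$ with kernel $R$. The forms $(Du_i)\,dx$ have no periods and no residues. Hence $Du=\dd_xh$ for some $h\in\Phi_\chi^m$, which is regular outside $\Sigma$. For $c\in\Sigma$, let $z_c\in\widehat\cL_c^{\,m}$ be the vector with $\dd_xz_c=u$. Since $\dd_x$ is injective on $(x-c)^\varepsilon K((x-c))$, we have $h=Dz_c$.

In the ring $\cD=K(x)[\dd,\dd_x]$ consider the left ideal $I=\cD\dd_x+\cD D$. For $P=P_1\dd_x+P_2D\in I$ put
$$Pz=P_1u+P_2h\in\Phi_\chi^m.$$
This is well defined, because it equals $Pz_c$ for every $c\in\Sigma$.

Let $I_j\subset I$ consist of the operators of order at most $j$. A $K(x)$-basis of $I_j$ is formed by the $\dd^a\dd_x^b$ with $b\geq1$, $a+b\leq j$, together with the $\dd^aD$ with $a+n\leq j$. For $\delta=\dd+v\dd_x$ with $v\in K(x)$, the operator $D(\delta)$ is congruent to $D$ modulo $\cD\dd_x$. So it lies in $I_n$.

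\begin{definition}
Define subbundles $\cO^m=\cR_0\supset\cR_1\supset\cdots$ and vector bundles $\cG_j$ by
$$\cR_j=\{r\in\cO^m\ |\ r\cdot Pz=0\text{ for all }P\in I_j\},\qquad \cG_j=\cR_{j-1}/\cR_j .$$
Let $\sigma_j$ be the largest degree of a line subbundle of $\cG_j$, with $\sigma_j=-\infty$ if $\cG_j=0$.
\end{definition}

Let $\vartheta\in K(x)\dd+K(x)\dd_x$, and let $r$ be a rational section of $\cR_j$. Differentiating $r\cdot Pz=0$ gives
\begin{equation}\label{eq-leibniz}
r\cdot\vartheta Pz=-(\vartheta r)\cdot Pz\qquad(P\in I_j).
\end{equation}
In particular $\vartheta r$ is a rational section of $\cR_{j-1}$.

For $r\in\cR_{j-1}$ and $P\in I_j$, the value $r\cdot Pz$ depends only on the part of $P$ of order $j$. We denote it by $b_a(r)$ when that part is $\dd^a\dd_x^{j-a}$. Here $0\leq a\leq j$ if $j\geq n$, and $0\leq a<j$ if $j<n$. The $b_a$ embed $\cG_j$ in a sum of copies of $\Phi_\chi$.

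For $j\geq n$, the operators $-\dd_x$ and $-\dd$ induce $\cO$-linear maps
\begin{equation}\label{eq-shift}
\alpha,\beta:\cG_{j+1}\longrightarrow\cG_j,\qquad b_a(\alpha r)=b_a(r),\quad b_a(\beta r)=b_{a+1}(r).
\end{equation}
As $\dd_x$ has a double zero at $\infty$, the map $\alpha$ takes values in $\cG_j(-2\infty)$.

\begin{lemma}\label{lem-local}
Let $r$ be a local section of $\cR_{j-1}$. Then every $b_a(r)$ is a local section of $\cL(\Sigma)$. If $j\geq n$ and $r$ is regular at $c\in\Sigma$, then
\begin{equation}\label{eq-recurrence}
\sum_{i=0}^n\binom ni (c')^{n-i}\,b_{a+i}(r)\in\cL_c\qquad(0\leq a\leq j-n).
\end{equation}
\end{lemma}

\begin{proof}
The sum in \eqref{eq-recurrence} is $r\cdot\dd^a\dd_x^{j-n-a}D(\delta_c)z$. By \eqref{eq-leibniz} it equals
$$\pm(\dd^a\dd_x^{j-n-a}r)\cdot D(\delta_c)z_c,$$
which lies in $\widehat\cL_c$. For $a<j$, we have $b_a(r)=\pm(\dd^a\dd_x^{j-1-a}r)\cdot u\in\cL(\Sigma)$. Finally, for $j\geq n$, the function $b_j(r)=\pm(\dd^{j-n}r)\cdot h$ is regular outside $\Sigma$. At the points of $\Sigma$ it lies in $\cL(\Sigma)$, by \eqref{eq-recurrence} with $a=j-n$.
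\end{proof}

For a subsheaf $\cH\subset\cG_j$ of rank $\rho$ and $c\in\Sigma$, let $U_c(\cH)$ be the $K$-space of sequences $(b_a(r)\bmod\cL_c)_a$ with $r\in\cH_c$. It is a quotient of the fibre of $\cH$ at $c$. By \eqref{eq-recurrence}, such a sequence is determined by its first $n$ terms. So $\dim U_c(\cH)\leq\min\{n,\rho\}$. The kernel of $\cH\to\bigoplus_cU_c(\cH)$ embeds in a sum of copies of $\cL$, whence
\begin{equation}\label{eq-degree}
\deg\cH\leq\sum_{c\in\Sigma}\dim U_c(\cH)-\rho\ell\leq ns-\rho\ell .
\end{equation}

\begin{lemma}\label{lem-chain}
The following hold.
\begin{enumerate}
\item[(i)] $\sum_{i=1}^j\deg\cG_i\geq0$ for all $j\geq1$.
\item[(ii)] If $j\geq1$ and $2nj<m$, then $\cG_j\neq0$.
\item[(iii)] If $j\geq n$, then $\sigma_{j+1}\leq\max\{\sigma_j-2,\,-\ell\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The sum equals $-\deg\cR_j$, and $\cR_j\subset\cO^m$.

(ii). By (i) and \eqref{eq-degree}, $\sum_{i\leq j}\rank\cG_i\leq njs/\ell\leq 2nj<m$. So $\cR_j\neq0$. If $\cG_j=0$, then by \eqref{eq-leibniz} the generic fibre of $\cR_j$ is stable under $\dd$ and $\dd_x$. By descent to the constants it contains a non-zero $r\in\C^m$. But $r\cdot u=0$ contradicts the independence of the $u_i$.

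(iii). A line subbundle of $\cG_{j+1}$ either injects into $\cG_j(-2\infty)$ under $\alpha$, or is killed by $\alpha$. In the second case $b_0,\dots,b_j$ vanish on it, and by \eqref{eq-recurrence} it is embedded in $\cL$ by $b_{j+1}$.
\end{proof}

We say that $c\in\Sigma$ \emph{follows} a function $v\in K(x)$ if $v$ is regular at $c$ and $v(c)=c'$. In other words, the branch point moves along the vector field $\dd+v\dd_x$. For a real number $w$ with $0<w\leq s$, put
$$j(w)=\big\lceil 84\,n^3(s/w)^2\big\rceil\leq 85\,n^3(s/w)^2 .$$
The next three propositions are proved in Section~\ref{sec-foliation}.

\begin{proposition}\label{prop-field}
Assume that $\sigma_{j(w)}\geq w-\kappa/2$. Then there is a function $v\in K(x)$, of degree at most $w^2/(80n^2s)$, which is followed by at least $(s+w)/2$ points of $\Sigma$.
\end{proposition}

\begin{proposition}\label{prop-stable}
Let $v$ be as in Proposition~\ref{prop-field}, and let $\delta=\dd+v\dd_x$. Then $u$ and $D(\delta)z$ lie in a $\delta$-stable $K(x)$-subspace of $\Phi_\chi^m$ of dimension at most $40n^3s/w$.
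\end{proposition}

\begin{proposition}\label{prop-curve}
Let $\delta=\dd+v\dd_x$ with $v\in K(x)$. Assume that $u$ and $D(\delta)z$ lie in a $\delta$-stable $K(x)$-subspace of $\Phi_\chi^m$ of dimension $e$. Then $W$ has a subspace of codimension at most $e$ which comes from a fixed curve.
\end{proposition}

In the rest of this section $M$ denotes the largest integer with $2nM<m$. Thus $m\leq 2n(M+1)$, and $\cG_1,\dots,\cG_M$ are all non-zero.

\subsection{Proof of Theorem \ref{thm-periods}: the bound $(s/\kappa)^3$}\label{sec-unbalanced}
Assume that $\kappa>0$. Take $w=\kappa/4$ and $j_1=j(w)\leq1360\,n^3(s/\kappa)^2$.

If $\sigma_{j_1}\geq-\kappa/4$, the three propositions give a subspace $W_0$ of codimension at most $160n^3s/\kappa$, which is more than enough.

Otherwise $\sigma_j\leq-\kappa/4$ for all $j\geq j_1$, by Lemma~\ref{lem-chain}(iii). Hence $\deg\cG_j\leq-\kappa/4$ for $j_1\leq j\leq M$. For all $j$ we have $\deg\cG_j\leq ns$. If $M>j_1$, Lemma~\ref{lem-chain}(i) gives
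$$0\leq nsj_1-(M-j_1)\,\kappa/4 .$$
In any case $M\leq 5nj_1s/\kappa$, and so
$$m\leq 12n^2j_1s/\kappa\leq 2\cdot10^4\,n^5(s/\kappa)^3.$$
We may then take $W_0=0$.

\subsection{Proof of Theorem \ref{thm-periods}: the bound $s^{3/4}$}\label{sec-general}
Now let $\kappa\geq0$ be arbitrary. Take $w=s^{3/4}$ and $j_1=j(w)\leq 85n^3s^{1/2}$.

If $\sigma_{j_1}\geq w-\kappa/2$, the propositions give a subspace $W_0$ of codimension at most $40n^3s^{1/4}$.

Otherwise $\sigma_{j_1}<w$. Put $j_2=j_1+\lceil w\rceil$, and consider three ranges of $j$.
\begin{enumerate}
\item[(a)] The $\cG_j$ with $j\leq j_1$ have total degree at most $nsj_1\leq85n^4w^2$.
\item[(b)] Let $j_1<j<j_2$, and split $\cG_j$ into line bundles. By \eqref{eq-degree}, at most $2n$ of them have non-negative degree, and each has degree less than $w$. So these $\cG_j$ have total degree at most $2nw^2$.
\item[(c)] For $j_2\leq j\leq M$, Lemma~\ref{lem-chain}(iii) gives $\sigma_j\leq\max\{-w,-\ell\}\leq-w/2$. So $\deg\cG_j\leq-w/2$.
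\end{enumerate}
By Lemma~\ref{lem-chain}(i), $(M+1-j_2)\,w/2\leq 87n^4w^2$. Therefore $M+1\leq 261n^4w$ and $m\leq 522\,n^5s^{3/4}$. Again we may take $W_0=0$. \qed

\section{Foliations attached to a family of cyclic covers}\label{sec-foliation}

It remains to prove Propositions \ref{prop-field}--\ref{prop-curve}. The notation is that of \S\ref{sec-bundles}.

\subsection{Proof of Proposition \ref{prop-field}}
Put $e=\lceil w-\kappa/2\rceil$, so that
\begin{equation}\label{eq-e}
e+\ell\geq s/2+w .
\end{equation}
Split $\cG_j$ into line bundles. Let $\cH_j$ be the sum of those of degree at least $e$, and let $\rho_j$ be its rank. The maps $\alpha$ and $\beta$ send $\cH_{j+1}$ into $\cH_j$. By the assumption and Lemma~\ref{lem-chain}(iii), $\rho_j\geq1$ for $n\leq j\leq j(w)$. By \eqref{eq-degree} and \eqref{eq-e},
$$0\leq\deg\cH_j(-e)\leq ns-\rho_js/2,\qquad\text{and so}\quad \rho_j\leq2n .$$

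\medskip\noindent\textbf{Step I.} \emph{We find an index at which $\cH_j$ barely changes.}

Let $j\geq2n$ and $T\in K$. By \eqref{eq-shift}, a vector in the kernel of $\beta+T\alpha$ satisfies $b_a=(-T)^ab_0$ for $0\leq a\leq j+1$. Non-zero vectors of this shape, for $2n+1$ distinct values of $T$, are linearly independent. Hence $\beta+T\alpha:\cH_{j+1}\to\cH_j$ is injective for general $T$.

So $\rho_j$ is non-increasing for $j\geq 2n$. The same holds for $\deg\cH_j(-e)$, because $\cH_j(-e)$ is globally generated. The rank drops fewer than $2n$ times between $2n$ and $j(w)$. Consequently there is an index $j$ with $2n\leq j<j(w)$ such that $\rho_{j+1}=\rho_j=:\rho\geq1$ and
$$d:=\deg\cH_j-\deg\cH_{j+1}\leq\frac{ns}{j(w)-4n}\leq\frac{w^2}{80n^2s}.$$
Fix this $j$. The determinant
$$\Psi(x,T)=\det\big(\beta+T\alpha:\cH_{j+1}\to\cH_j\big)$$
is a non-zero polynomial, of degree at most $d$ in $x$ and at most $\rho$ in $T$.

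\medskip\noindent\textbf{Step II.} \emph{If $c\in\Sigma$ and the polynomial $\Psi(c,T)$ is not zero, then}
\begin{equation}\label{eq-ord}
\dim U_c(\cH_j)\leq\ord_{T=c'}\Psi(c,T).
\end{equation}

The maps $\alpha,\beta$ induce maps $\bar\alpha,\bar\beta:U_c(\cH_{j+1})\to U_c(\cH_j)$. They delete the last, respectively the first, term of a sequence. If $\Psi(c,T)\neq0$ at some $T\in K$, then $\beta+T\alpha$ is bijective on the fibres at $c$, so $\bar\beta+T\bar\alpha$ is surjective.

By \eqref{eq-recurrence}, a sequence $b_a=(-T)^ab_0$ in $U_c(\cH_{j+1})$ satisfies $(c'-T)^nb_0=0$. So $\bar\beta+T\bar\alpha$ is injective for $T\neq c'$. The map $\bar\alpha$ is injective too, since a sequence is determined by its first $n$ terms.

Thus the two spaces have the same dimension $\gamma$, and $\det(\bar\beta+T\bar\alpha)$ is a non-zero multiple of $(T-c')^\gamma$. As the two spaces are quotients of the fibres at $c$, this determinant divides $\Psi(c,T)$. This proves \eqref{eq-ord}.

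\medskip\noindent\textbf{Step III.} \emph{We find a linear factor of $\Psi$ which is followed by many branch points.}

Factor $\Psi$ in $K[x,T]$. An irreducible factor $f_1(x)T-f_0(x)$ with $f_1\neq0$ defines a function $v=f_0/f_1$ of degree at most $d$. The factor vanishes at $(c,c')$ exactly when $c$ follows $v$. Let $\nu$ be the largest number of points of $\Sigma$ following one such $v$, with $\nu=0$ if there is no such factor.

Consider next an irreducible factor $\Psi_i$ of degree $\rho_i'\geq2$ in $T$ and $d_i$ in $x$. The resultant of $\Psi_i$ and $\dd\Psi_i/\dd T$ has at most $2\rho_i'd_i$ zeros. Away from them $\Psi_i(c,T)$ has only simple roots. Hence
$$\sum_{c\in\Sigma}\ord_{T=c'}\Psi_i(c,T)\leq s+2(\rho_i')^2d_i\leq\rho_i'\,s/2+2\rho^2d_i .$$

Finally, $\Psi(c,T)$ vanishes identically for at most $d$ points $c$, and there we use $\dim U_c(\cH_j)\leq\rho$. Combining these estimates with \eqref{eq-degree} and \eqref{eq-ord}, we get
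$$\rho e\leq\deg\cH_j\leq\rho\max\{\nu,s/2\}+2\rho^2d+\rho d-\rho\ell .$$
Divide by $\rho$ and use \eqref{eq-e}. Since $(2\rho+1)d\leq5nd\leq w/2$, we obtain $\max\{\nu,s/2\}\geq(s+w)/2$. So $\nu\geq(s+w)/2$. \qed

\subsection{Proof of Proposition \ref{prop-stable}}
Let $\Pi$ be the polar divisor of $v$, and let $d=\deg\Pi\leq w^2/(80n^2s)$. Let $\Sigma'\subset\Sigma$ be the set of points which do not follow $v$. Then $|\Sigma'|\leq(s-w)/2$.

We repeat the construction of \S\ref{sec-bundles}, allowing at most $n$ derivatives transverse to $\delta$. Let $I_j'\subset I_j$ be the $K(x)$-span of the operators
$$\delta^a\dd_x^b\quad(1\leq b\leq n,\ a+b\leq j),\qquad\quad\delta^aD(\delta)\quad(a+n\leq j).$$
Then $I'_j=I_j$ for $j\leq n$, and $\delta I'_j\subset I'_{j+1}$ for all $j$. Let $\cR'_j\subset\cO^m$ be the annihilator of $I'_jz$, and put $\cG'_j=\cR'_{j-1}/\cR'_j$. Each $\cG_j'$ has rank at most $n+1$. For $j\geq n$ it is embedded in $\Phi_\chi^{n+1}$ by the functions $r\cdot Q_{j,b}z$, where
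$$Q_{j,0}=\delta^{j-n}D(\delta),\qquad Q_{j,b}=\delta^{j-b}\dd_x^b\quad(1\leq b\leq n).$$

\begin{lemma}\label{lem-poles}
Let $r$ be a local section of $\cR'_{j-1}$. Then $r\cdot Q_{j,b}z$ is a local section of $\cL(\Sigma+j\Pi)$ if $j\geq n$, and of $\cL(\Sigma'+j\Pi)$ if $j\geq2n$.
\end{lemma}

\begin{proof}
For $j=n$ the first assertion follows from Lemma~\ref{lem-local}. Let $j>n$, and let $f$ be a local equation of $\Pi$. Then $f\delta r$ is a regular local section of $\cR'_{j-2}$, and
$$r\cdot Q_{j,b}z=-f^{-1}\,(f\delta r)\cdot Q_{j-1,b}z .$$
So the first assertion follows by induction.

Now let $j\geq2n$, and let $c$ follow $v$. Then $\delta=\delta_c+(v-c')\dd_x$ preserves $\cO_c$ and $\widehat\cL_c$. Hence the vector $y=D(\delta)z=D(\delta)z_c$ lies in $\cL_c^m$.

We have $\dd_x\delta=(\delta+\dd_x(v))\dd_x$, and $D$ has coefficients in $K$. Therefore, for $b'\leq n$, the operator $\delta^{a'}\dd_x^{b'}D(\delta)$ belongs to $I'_{a'+b'+n}$, and is congruent to $Q_{a'+b'+n,\,b'}$ modulo $I'_{a'+b'+n-1}$.

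Put $a=j-n-b\geq0$. It follows that $r\cdot Q_{j,b}z=r\cdot\delta^a\dd_x^by$. It also follows that $r\cdot\delta^{a'}\dd_x^{b'}y=0$ whenever $a'\leq a$, $b'\leq b$ and $(a',b')\neq(a,b)$. By the Leibniz rule we may thus move the derivations onto $r$, first $\delta$ and then $\dd_x$:
$$r\cdot Q_{j,b}z=\pm(\dd_x^b\delta^ar)\cdot y\in\cL_c .\qedhere$$
\end{proof}

By Lemmas \ref{lem-local} and \ref{lem-poles}, for $j<2n$ we have
$$\deg\cG'_j\leq(n+1)(s/2+2nd)\leq2ns.$$
Put $J=\lfloor20n^2s/w\rfloor$, so that $Jd\leq w/4$. For $2n\leq j\leq J$,
$$\deg\cL(\Sigma'+j\Pi)\leq-\frac s2+\frac{s-w}2+\frac w4=-\frac w4 .$$
If $\cG'_j$ were non-zero for all these $j$, we would get
$$0\leq-\deg\cR'_J\leq4n^2s-(J+1-2n)\,\frac w4\leq 4n^2s-\frac{18n^2s}{4}<0 .$$
So $\cG'_j=0$ for some $j$ with $2n\leq j\leq J$. This means that $I'_{j-1}z=I'_jz$. This space is therefore $\delta$-stable. It contains $u$ and $D(\delta)z$, and its dimension is at most $(n+1)J\leq40n^3s/w$. \qed

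\subsection{Proof of Proposition \ref{prop-curve}}
Let $E\subset\Phi$ be the field of constants of $\delta$. The $\Phi$-span of the given subspace is $\delta$-stable of dimension $e$. By descent to the constants it equals $\Lambda\otimes_E\Phi$ for a subspace $\Lambda\subset E^m$ of dimension $e$.

If $E=\C$, the independence of the $u_i$ forces $m\leq e$, and we take $W_0=0$. So assume that $E\neq\C$, and pick $\xi\in E\setminus\C$.

The differential field $K$ and the field of constants $E$ are linearly disjoint over $\C$, by the Wronskian criterion. Hence $\xi$ is transcendental over $K$, and $[E:\C(\xi)]\leq[\Phi:K(\xi)]<\infty$. So $E$ is the function field of a smooth projective complex curve $C'$. The inclusion $KE\subset\Phi$ defines a non-constant map $f:C\to C'_K$.

Let $\dd_\xi=(\dd_x\xi)^{-1}\dd_x$. It commutes with $\delta$, since the commutator kills $K$ and $\xi$. In particular it preserves $E$. Write $L=D(\delta)$. This operator is $E$-linear and commutes with $\dd_\xi$. Its kernel on $\Phi$ has dimension at most $n$ over $E$, and contains $R\otimes_\C E$. So $\ker L=R\otimes_\C E\subset KE$.

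Put $\psi=u/\dd_x\xi$ and $y=Lz$. Then $u\,dx=\psi\,d\xi$. Since $\psi=\dd_\xi z_c$, we have
$$L\psi=\dd_\xi y,\qquad\psi,\,y\in\Lambda\otimes\Phi .$$
Let $Z=\dd_\xi\Phi+KE$. Call an $E$-subspace $\Lambda'\subset\Lambda$ \emph{admissible} if there are $\psi',y'\in\Lambda'\otimes\Phi$ with
$$L\psi'=\dd_\xi y',\qquad\psi'-\psi\in Z^m .$$
Thus $\Lambda$ itself is admissible.

\begin{lemma}\label{lem-descent}
If $\Lambda'$ is admissible, so is $\Lambda_1=\{\lambda\in\Lambda'\ |\ \dd_\xi\lambda\in\Lambda'\}$.
\end{lemma}

\begin{proof}
The map $\Lambda'\to E^m/\Lambda'$ induced by $\dd_\xi$ is $E$-linear with kernel $\Lambda_1$. Its extension of scalars to $\Phi$ is again induced by $\dd_\xi$. As $\dd_\xi y'=L\psi'\in\Lambda'\otimes\Phi$, we get $y'\in\Lambda_1\otimes\Phi$. Hence $L\psi'\in\Lambda_2\otimes\Phi$, where $\Lambda_2=\Lambda_1+\dd_\xi\Lambda_1\subset\Lambda'$.

Choose a complement $\Lambda'=\Lambda_2\oplus\Lambda_3$, and write $\psi'=\psi_2+\psi_3$ accordingly. Since $L$ is $E$-linear, $L\psi_3=0$. So $\psi_3\in(KE)^m$.

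For $\varphi\in\Phi$ and $\lambda\in\Lambda_1$ we have $\varphi\,\dd_\xi\lambda=\dd_\xi(\varphi\lambda)-(\dd_\xi\varphi)\lambda$. So $\psi_2=\psi_1+\dd_\xi\eta$ with $\psi_1,\eta\in\Lambda_1\otimes\Phi$. Then $L\psi_1=\dd_\xi(y'-L\eta)$ and $\psi_1-\psi\in Z^m$, as required.
\end{proof}

Let $\Lambda'$ be a minimal admissible subspace. By Lemma~\ref{lem-descent} it is stable under $\dd_\xi$, so it has a basis in $\C^m$. Put
$$W_0=\{(a\cdot u)\,dx\ |\ a\in\C^m,\ a\cdot\Lambda'=0\}.$$
This subspace has codimension at most $e$ in $W$.

For $a$ as above, $a\cdot\psi\in Z$. So every $\omega\in W_0$ can be written as $\omega=d\varphi+f^*\omega'$, with $\varphi\in\Phi$ and $\omega'$ a rational form on $C'_K$. The normalized trace $\bar\omega=\mathrm{tr}_f(\omega)/\deg f$ is a holomorphic form on $C'_K$, and
$$\omega-f^*\bar\omega=d\big(\varphi-\mathrm{tr}_f(\varphi)/\deg f\big).$$
An exact holomorphic form is zero, so $\omega=f^*\bar\omega$. Over a small disc $f$ defines a holomorphic family of maps $f_t:C_t\to C'$. Hence $W_0$ comes from the fixed curve $C'$. \qed

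\end{document}
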